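# A single energy estimate for two-dimensional Euler flows with sources and sinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noisette and Sueur proved uniqueness and stability of bounded-vorticity solutions of the 2D Euler equations in a domain with sources and sinks. Their proof couples two energy estimates. We give a short proof that uses only one. The difference of two solutions is measured by a potential that satisfies a Neumann condition on the sources and is constant on each sink. The unknown outgoing vorticity then cancels, and the convective boundary term has the good sign on sources and sinks alike. The argument also gives stability with respect to the prescribed normal velocity.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^2$ boundary $\Gamma$. The components of $\Gamma$ are the outer curve $\Gamma_0$ and the inner curves $\Gamma_i$, $i\in I^*=I_{\rm in}\sqcup I_{\rm out}$. Let $\Gamma_{\rm in}$ (the sources) and $\Gamma_{\rm out}$ (the sinks) be the corresponding unions. We write $n$ for the outward normal, $a^\perp=(-a_2,a_1)$, and $\tau=n^\perp$.

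The normal velocity is a bounded measurable map $g:[0,T]\to C^{1,\alpha}(\Gamma)$, with $0<\alpha<1$, such that at every time
$$
\int_\Gamma g=0,\qquad g\le0\ \text{ on }\Gamma_{\rm in},\qquad g\ge0\ \text{ on }\Gamma_{\rm out},\qquad g=0\ \text{ on }\Gamma_0. \tag{1}
$$
The other data are an initial vorticity $\omega_0\in L^\infty(\Omega)$, initial circulations $c_{i,0}\in\mathbb R$ for $i\in I^*$, and a bounded entering vorticity $\omega_{\rm in}$ on $(0,T)\times\Gamma_{\rm in}$.

The unknowns are a weak-$*$ continuous map $\omega:[0,T]\to L^\infty(\Omega)$ with $\omega(0)=\omega_0$, and a bounded function $\omega_{\rm out}$ on $(0,T)\times\Gamma_{\rm out}$. Boundary vorticities matter only where $g\ne0$. We set them to zero elsewhere and denote them jointly by $\omega_\Gamma$. The circulations and the velocity are defined by
$$
c_i(t)=c_{i,0}-\int_0^t\!\int_{\Gamma_i}g\,\omega_\Gamma\qquad(i\in I^*), \tag{2}
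$$
$$
\operatorname{div}u=0,\qquad \operatorname{curl}u=\omega,\qquad u\cdot n=g,\qquad \int_{\Gamma_i}u\cdot\tau=c_i\quad(i\in I^*). \tag{3}
$$
As in [NS], the pair $(\omega,\omega_{\rm out})$ is a *weak solution* if, for all $\phi\in H^1((0,T)\times\Omega)$ and $0\le s<t\le T$,
$$
\Big[\int_\Omega\omega\phi\Big]_s^t=\int_s^t\Big(\int_\Omega\omega\,(\partial_t\phi+u\cdot\nabla\phi)-\int_\Gamma g\,\omega_\Gamma\,\phi\Big). \tag{4}
$$

Below, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

**Theorem.** *Consider two weak solutions with the same $g$, labelled by superscripts $k=1,2$. Let $M$ bound $\|g(t)\|_{C^{1,\alpha}}$, $|\omega^k|$, $|\omega^k_\Gamma|$ and $|c^k_{i,0}|$. Put $f=g\,(\omega^1_{\rm in}-\omega^2_{\rm in})$ and*
$$
\delta(t)=\|\omega_0^1-\omega_0^2\|_2+\|f\|_{L^\infty(0,t;L^2(\Gamma_{\rm in}))}+\sum_{i\in I^*}|c^1_{i,0}-c^2_{i,0}|.
$$
*There are $C,\kappa>0$, depending only on $\Omega,\alpha,T,M$, such that for all $t\in[0,T]$*
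$$
\|u^1(t)-u^2(t)\|_2+\int_0^t\!\int_\Gamma|g|\,|u^1-u^2|^2\le C\,\delta(t)^{\beta(t)},\qquad \beta(t)=e^{-\kappa t}. \tag{5}
$$
*For given data there is exactly one weak solution.*

This contains the main theorem of Noisette and Sueur [NS, Theorem 3.1]. That theorem bounds the left side of (5) by a continuous function $F(t,a,b,c)$ with $F(t,0,0,0)=0$. There $a$ and $b$ are the $L^\infty$ distances between the initial and the entering vorticities, and $c$ is the difference of the initial circulations. Since $\delta\le C(a+b+|c|)$, one can take $F=C(a+b+|c|)^{\beta(t)}$.

### Previous results

Yudovich proved uniqueness for bounded vorticity when $g=0$ [Y1], and for classical solutions when fluid crosses the boundary [Y2]. Weak solutions of the latter problem were constructed by Mamontov and Uvarovskaya [MU] and by Bravin and Sueur [BS]. Uniqueness for bounded vorticity was proved by Weigant and Papin [WP] in a rectangle, and by Noisette and Sueur [NS] in the setting above. I know of no other proof in this setting.

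The obstacle is that the kinetic energy balance for $u^1-u^2$ contains $\int_{\Gamma_{\rm in}}|g||u^1-u^2|^2$ with the wrong sign. Both [WP] and [NS] absorb this term by a second energy estimate, for an auxiliary harmonic function.

### What is new

We define one potential $\Phi$ directly by the Riesz representation theorem, and show that its Dirichlet energy satisfies a closed inequality. The term with the wrong sign never appears. This removes the following parts of the proof in [NS]:

- the kinetic energy identity;
- the time regularity of the stream function, of its boundary values, and of the auxiliary function;
- the three-field Lamb identity, the four lemmas that estimate boundary terms, and the absorption argument.

The idea of using mixed boundary conditions comes from [WP, NS]. In fact $\Phi$ is the sum of the stream function and the auxiliary function of [NS], up to a finite-dimensional harmonic correction. The closing remark of [NS] notes that their final inequality formally comes from a combined test function. The simplification here lies in the definition (6), which makes it unnecessary to construct or estimate the pieces separately. The final optimization in $p$ is Yudovich's.

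Section 2 is the complete proof of stability and uniqueness. Section 3 gives two complements, including stability with respect to $g$, which is left open in [NS, Remark 3.4]. Existence is quoted in [NS] from [MU, BS]. For completeness, the appendix proves it under exactly the hypotheses above.

### Tools

Besides the Poincaré, Sobolev and trace inequalities, Section 2 uses two classical elliptic facts.

**(Y)** Yudovich's estimate [Y1, Y2], which is also used when $g=0$. System (3) has a unique solution, and for $2\le p<\infty$
$$
\|u\|_{W^{1,p}(\Omega)}\le C_{\Omega,\alpha}\;p\,\Big(\|\omega\|_\infty+\|g\|_{C^{1,\alpha}}+\sum_i|c_i|\Big).
$$

**(R)** $H^2$ regularity [B, Theorems 9.25 and 9.26]. Let $z\in H^1(\Omega)$ be a weak solution of $\Delta z=r\in L^2(\Omega)$, with either the homogeneous Dirichlet condition or the homogeneous Neumann condition on all of $\Gamma$. Then $\|z\|_{H^2}\le C_\Omega(\|r\|_2+\|z\|_2)$.

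## 2. Proof of stability and uniqueness

Constants $C$ depend only on $\Omega,\alpha,T,M$. Write
$$
v=u^1-u^2,\qquad \zeta=\omega^1-\omega^2,\qquad \gamma_i=c_i^1-c_i^2 .
$$
By (2) and (Y), $\|u^k\|_{W^{1,p}}\le Cp$. Note also that $\delta$ is nondecreasing and $\delta\le C$.

### Step 1. The potential

Let
$$
V=\{\phi\in H^1(\Omega):\ \phi=0\text{ on }\Gamma_0,\ \ \phi\text{ equals a constant }\phi_i\text{ on }\Gamma_i\text{ for each }i\in I_{\rm out}\}.
$$
No condition is imposed on $\Gamma_{\rm in}$. For $\phi\in V$ we have $\|\phi\|_2+\|\phi\|_{L^2(\Gamma)}\le C\|\nabla\phi\|_2$, so $V$ is a Hilbert space with norm $\|\nabla\phi\|_2$. Define $\Phi(t)\in V$ by
$$
\int_\Omega\nabla\Phi\cdot\nabla\phi=-\int_\Omega\zeta\phi+\sum_{i\in I_{\rm out}}\gamma_i\phi_i\qquad\text{for all }\phi\in V, \tag{6}
$$
and set $E(t)=\|\nabla\Phi(t)\|_2^2$. Then $\Delta\Phi=\zeta$, $E\le C$ and $E(0)\le C\delta(0)^2$. Moreover
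$$
\|\Phi\|_{H^2}\le C,\qquad \partial_n\Phi=0\ \text{ on }\Gamma_{\rm in},\qquad \partial_\tau\Phi=0\ \text{ on }\Gamma_{\rm out}\cup\Gamma_0. \tag{7}
$$

To see this, take a smooth partition of unity $(\chi_j)_{j\in\{0\}\cup I^*}$ on $\overline\Omega$ with $\chi_j=1$ near $\Gamma_j$. If $j\in I_{\rm in}$, we may test (6) with $\chi_j\phi$ for any $\phi\in H^1(\Omega)$. This shows that $\chi_j\Phi$ solves the homogeneous Neumann problem with right side $\chi_j\zeta+2\nabla\chi_j\cdot\nabla\Phi+\Phi\Delta\chi_j$, which is bounded in $L^2$. For the other $j$, the function $\chi_j(\Phi-\Phi|_{\Gamma_j})$ lies in $H^1_0$ and its Laplacian is bounded in $L^2$. Now (R) gives (7).

### Step 2. The potential controls the velocity

Since $v\cdot n=0$, the extension of $v$ by zero is divergence free in the plane. Hence $v=\nabla^\perp\psi$, where $\psi$ vanishes on $\Gamma_0$ and equals a constant $\psi_i$ on each $\Gamma_i$. In particular $\psi\in V$. Green's formula and (6) give
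$$
\|\nabla\psi\|_2^2=\int_\Omega v\cdot\nabla^\perp\psi=-\int_\Omega\zeta\psi+\sum_{i\in I^*}\gamma_i\psi_i=\int_\Omega\nabla\Phi\cdot\nabla\psi+\sum_{i\in I_{\rm in}}\gamma_i\psi_i .
$$
We have $|\psi_i|\le C\|\nabla\psi\|_2$. For $i\in I_{\rm in}$, (2) gives $|\gamma_i(t)|\le C\delta(t)$. Therefore
$$
\|v\|_2=\|\nabla\psi\|_2\le E^{1/2}+C\delta. \tag{8}
$$

### Step 3. The energy identity

Take a time-independent $\phi\in V$ in (4). Since $\phi$ is constant on each sink, (2) shows that the outflow term is
$$
-\int_s^t\!\int_{\Gamma_{\rm out}}g\,\omega_{\rm out}\,\phi=\sum_{i\in I_{\rm out}}\phi_i\,[c_i]_s^t .
$$
Subtract the identities for the two solutions, using $\omega^1u^1-\omega^2u^2=\zeta u^1+\omega^2v$. The outflow terms cancel against the sum in (6), and we get
$$
\Big[\int_\Omega\nabla\Phi\cdot\nabla\phi\Big]_s^t=\int_s^t\Big(-\int_\Omega(\zeta u^1+\omega^2v)\cdot\nabla\phi+\int_{\Gamma_{\rm in}}f\phi\Big).
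$$
The expression in large parentheses is a linear form on $V$ of norm at most $C$. So $\Phi:[0,T]\to V$ is Lipschitz, and $\Phi'(t)$ represents this form for almost every $t$. Thus $E$ is Lipschitz and, almost everywhere,
$$
\tfrac12E'=-\int_\Omega\Delta\Phi\;u^1\cdot\nabla\Phi-\int_\Omega\omega^2\,v\cdot\nabla\Phi+\int_{\Gamma_{\rm in}}f\Phi. \tag{9}
$$

For the first term we use Rellich's identity. For $z\in H^2(\Omega)$ and $w\in W^{1,4}(\Omega;\mathbb R^2)$,
$$
\begin{aligned}
\int_\Omega\Delta z\;w\cdot\nabla z={}&\int_\Gamma\Big(\tfrac12(w\cdot n)\big((\partial_nz)^2-(\partial_\tau z)^2\big)+(w\cdot\tau)\,\partial_nz\,\partial_\tau z\Big)\\
&-\int_\Omega\Big(\nabla z\cdot(\nabla w)\nabla z-\tfrac12|\nabla z|^2\operatorname{div}w\Big).
\end{aligned} \tag{10}
$$
For smooth $z$ and $w$ this is the divergence theorem for the field $(w\cdot\nabla z)\nabla z-\frac12|\nabla z|^2w$. The general case follows by density.

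Take $z=\Phi$ and $w=u^1$. By (7), the boundary integrand equals $-\frac12g|\nabla\Phi|^2$ on $\Gamma_{\rm in}$ and $+\frac12g|\nabla\Phi|^2$ on the rest of $\Gamma$. By (1), **it equals $\frac12|g||\nabla\Phi|^2$ everywhere.** With $B(t)=\int_\Gamma|g||\nabla\Phi|^2\ge0$, identity (9) becomes
$$
E'+B=2\int_\Omega\nabla\Phi\cdot(\nabla u^1)\nabla\Phi-2\int_\Omega\omega^2\,v\cdot\nabla\Phi+2\int_{\Gamma_{\rm in}}f\Phi. \tag{11}
$$

### Step 4. Yudovich's argument

By (8) and the trace inequality, the last two terms of (11) are at most $C(E+\delta^2)$. By (7), $\|\nabla\Phi\|_4\le C$ and $B\le C$. For every $p\ge2$, Hölder's inequality bounds the first term by
$$
2\,\|\nabla u^1\|_p\,\|\nabla\Phi\|_2^{2-4/p}\,\|\nabla\Phi\|_4^{4/p}\le Cp\,E^{1-2/p}.
$$

Fix $t$ and a number $d$ with $\delta(t)<d\le\delta(t)+1$. For $s\in[0,t]$ put
$$
y(s)=\frac1K\Big(d^2+E(s)+\int_0^sB\Big),
$$
where $K=K(\Omega,\alpha,T,M)\ge1$ is so large that $y\le1/e$. Then $y$ is positive and Lipschitz, and $y(0)\le Cd^2$. For almost every $s$ we have
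$$
y'\le Cp\,y^{1-2/p}\qquad\text{for all }p\ge2,
$$
because the exceptional set in (11) does not depend on $p$.

Choosing $p=2\log(1/y(s))$ gives $y'\le\kappa\,y\log(1/y)$ for a constant $\kappa$. So $e^{\kappa s}\log y(s)$ is nonincreasing, and $y(t)\le y(0)^{\beta(t)}$. Letting $d\downarrow\delta(t)$, we obtain
$$
E(t)+\int_0^tB\le C\,\delta(t)^{2\beta(t)}. \tag{12}
$$

Since $\delta$ is nondecreasing and bounded, (8) and (12) give $\|v(s)\|_2\le C\delta(t)^{\beta(t)}$ for all $s\le t$. For the boundary term in (5), apply the divergence theorem to $|v|^2N$, where $N$ is a $C^1$ extension of $n$. This gives
$$
\int_\Gamma|v|^2\le C\|v\|_2\|v\|_{H^1}\le C\|v\|_2 .
$$
Integrating in time proves (5).

If the data coincide, then $v=0$, so $\zeta=\operatorname{curl}v=0$. Then (4) gives $\int_0^T\!\int_{\Gamma_{\rm out}}g\,(\omega^1_{\rm out}-\omega^2_{\rm out})\phi=0$ for all smooth $\phi$. Hence $\omega^1_{\rm out}=\omega^2_{\rm out}$ as well. $\qquad\blacksquare$

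## 3. Two complements

Neither is needed for the Theorem. The proof in [NS] bounds the boundary integral in the same way as the *square* of $\|v\|_2$. The first complement recovers this.

**Proposition 1.** *In the Theorem, $\int_0^t\!\int_\Gamma|g||v|^2\le C\delta(t)^{2\beta(t)}$.*

*Proof.* The function $h=\psi-\Phi\in H^2(\Omega)$ is harmonic. Apply (10) with $z=h$ and with $w$ a Lipschitz extension of $|g|n$ of norm at most $C$. This gives
$$
\int_\Gamma|g|(\partial_nh)^2\le\int_\Gamma|g|(\partial_\tau h)^2+C\|\nabla h\|_2^2 .
$$
On $\Gamma$ we have $\partial_\tau h=-\partial_\tau\Phi$ and $|v|=|\partial_nh+\partial_n\Phi|$. Together with (8), this yields $\int_\Gamma|g||v|^2\le2B+C(E+\delta^2)$. Integrate in time and use (12). $\blacksquare$

**Proposition 2 (stability in the normal velocity).** *Let the two solutions have normal velocities $g^1,g^2$, both satisfying (1) and bounded by $M$ in $C^{1,\alpha}$. Redefine $f=g^1\omega^1_{\rm in}-g^2\omega^2_{\rm in}$, and add $\sup_{s\le t}\|g^1(s)-g^2(s)\|_{L^2(\Gamma)}$ to $\delta(t)$. Then (5) holds with the weight $|g^1|$.*

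*Proof.* Steps 1, 3 and 4 are unchanged. Indeed, the outflow term cancels for each solution separately, and (10) is applied only with $w=u^1$.

In Step 2, let $q\in H^1(\Omega)$ be a weak solution of $\Delta q=0$, $\partial_nq=g^1-g^2$. Then $\|\nabla q\|_2\le C\delta$, and $v-\nabla q$ is orthogonal to all gradients. As before, $v-\nabla q=\nabla^\perp\psi$ with $\psi\in V$ constant on each $\Gamma_i$. By orthogonality we still have $\|\nabla\psi\|_2^2=\int_\Omega v\cdot\nabla^\perp\psi$. The computation of Step 2 gives $\|\nabla\psi\|_2\le E^{1/2}+C\delta$, and hence $\|v\|_2\le E^{1/2}+C\delta$. $\blacksquare$

## Appendix. Existence

This part is standard. As in [BS], we use a parabolic approximation. Let $m$ bound $|\omega_0|$ and $|\omega_{\rm in}|$, and let $0<\varepsilon<1$. Here $C$ depends on the data but not on $\varepsilon$.

**Approximate solutions.** Starting from $\omega_\varepsilon(0)=\omega_0$, we solve successively on the intervals $[j\varepsilon,(j+1)\varepsilon]\cap[0,T]$ the linear problem
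$$
\langle\omega_\varepsilon',\phi\rangle+\varepsilon\int_\Omega\nabla\omega_\varepsilon\cdot\nabla\phi+\int_\Omega\phi\,u_\varepsilon\cdot\nabla\omega_\varepsilon+\int_{\Gamma_{\rm in}}|g|(\omega_\varepsilon-\omega_{\rm in})\phi=0\qquad\forall\phi\in H^1(\Omega). \tag{13}
$$
Here $u_\varepsilon(t)$ solves (3) with normal velocity $g(t)$, vorticity $\omega_\varepsilon(j\varepsilon)$ and circulations $c_{i,\varepsilon}(j\varepsilon)$. These circulations are given by (2), with the trace of $\omega_\varepsilon$ in place of $\omega_{\rm out}$.

Suppose $|\omega_\varepsilon|\le m$ up to time $j\varepsilon$. Then $|u_\varepsilon|\le C$ on the next interval, by (Y). The bilinear form in (13) is therefore bounded on $H^1$, and coercive after adding a multiple of the $L^2$ product. Under these conditions Lions' theorem [B, Theorem 10.9] gives a solution in $L^2_tH^1\cap C_tL^2$ with derivative in $L^2_t(H^1)'$.

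Test (13) with $z=(\omega_\varepsilon-m)_+$. The third term equals $\frac12\int_\Gamma gz^2$, and the fourth is at least $\int_{\Gamma_{\rm in}}|g|z^2$. Their sum is nonnegative, so $z$ remains zero. The same argument applies to $-\omega_\varepsilon$. By induction, $|\omega_\varepsilon|\le m$ on $[0,T]$, and the same bound holds for its trace. Testing with $\omega_\varepsilon$ now gives $\varepsilon\int_0^T\|\nabla\omega_\varepsilon\|_2^2\le C$.

**Passage to the limit.** Integrating the third term of (13) by parts gives
$$
\langle\omega_\varepsilon',\phi\rangle=\int_\Omega(\omega_\varepsilon u_\varepsilon-\varepsilon\nabla\omega_\varepsilon)\cdot\nabla\phi-\int_{\Gamma_{\rm in}}g\,\omega_{\rm in}\phi-\int_{\Gamma_{\rm out}}g\,\omega_\varepsilon\phi .
$$
So $\omega_\varepsilon'$ is bounded in $L^2_t(H^1)'$, and (4) holds for smooth test functions up to an error $O(\sqrt\varepsilon)$. By the Arzelà–Ascoli theorem and weak-$*$ compactness, along a subsequence:

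- $\omega_\varepsilon(t)\rightharpoonup\omega(t)$ weak-$*$, uniformly in $t$, with $\omega$ weak-$*$ continuous;
- the traces on $(0,T)\times\Gamma_{\rm out}$ converge weak-$*$ to some $\omega_{\rm out}$;
- the $c_{i,\varepsilon}$ converge uniformly to the corresponding circulations (2).

For each $t$, the fields $u_\varepsilon(t)$ are bounded in every $W^{1,p}$, and each weak limit solves (3). By uniqueness in (Y) and compact embedding, $u_\varepsilon(t)\to u(t)$ uniformly on $\overline\Omega$. Dominated convergence gives (4) for smooth $\phi$, and density gives it for $\phi\in H^1$. $\blacksquare$

This solution satisfies $|\omega|,|\omega_{\rm out}|\le m$. By uniqueness, the number $M$ in the Theorem can therefore be taken to be a bound on the data alone.
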